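\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\curl}{\nabla\times}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the far-field expansion for electromagnetic plasmonic metasurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the expansion, due to Ammari, Li and Zou, of the electromagnetic wave scattered by a subwavelength periodic layer of plasmonic particles above a perfect conductor. The unknowns are the polarizations inside one particle. They satisfy a volume integral equation whose operator differs from a self-adjoint, block diagonal one by a term of the order of the period. The expansion follows from the first term of a Neumann series. The proof applies to Lipschitz particles of any topology, needs a weaker condition on the distance to resonance, and bounds the remainder explicitly in terms of that distance.
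\end{abstract}

\section{Introduction}

A periodic layer of plasmonic particles can change the reflection from a conducting plane even when its period and thickness, both of order $\delta$, are far below the wavelength. This effect was analyzed for a scalar model in \cite{ARWYZ}. The full Maxwell system was treated by Ammari, Li and Zou. Their main result \cite[Theorem 4.7]{ALZ} says that, away from the layer and up to $O(\delta^2)$, the scattered field is the plane wave radiated by a normal electric dipole and a tangential magnetic dipole in each cell. The dipoles are given by the resolvents of two periodic Neumann--Poincar\'e operators.

The proof in \cite{ALZ}, which is the only one we know of, uses a system of boundary integral equations for two tangential densities. It needs expansions of Maxwell layer potentials at two wave numbers, the Helmholtz decomposition on the surface, and the symmetrization and spectral analysis of several boundary operators. The densities must then be computed to two orders, with the help of two auxiliary transmission problems, and the dipoles appear after a series of cancellations.

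All these steps can be avoided by taking the polarizations in the particle as unknowns. The proof then rests on three observations.
\begin{enumerate}
\item The quasi-periodic Green's function has a pole at $\delta=0$, but the pole multiplies a plane wave with wave vector $O(\delta)$. The passage from potentials to fields multiplies this wave by $O(\delta^2)$, so the pole contributes only $O(\delta)$.
\item On divergence-free fields, each block of the limit operator is a product of two factors and is self-adjoint in $L^2$. The product in the opposite order is $\frac12$ minus a Neumann--Poincar\'e operator. This gives both the resolvent bound and the formula for the dipoles.
\item The amplitude radiated by the polarizations already carries a factor $\delta$. Only their leading order is needed.
\end{enumerate}

The tools have a long history. Volume integral equations for Maxwell's system are classical \cite{CK,CDS}, as is the method of images. For one body in free space, the self-adjointness of the static volume operator and its link with the Neumann--Poincar\'e operator are found in Friedman and Pasciak \cite{FP} and in Costabel, Darrigrand and Sakly \cite{CDS}. Two works are closest in method to ours. Ammari and Millien \cite{AM} treat a single non-magnetic plasmonic particle by perturbing that static operator; see also \cite{AMV}. Ammari, Li, Li and Zou \cite{ALLZ} use a quasi-periodic volume operator on divergence-free fields to study non-magnetic metasurfaces of high refractive index. Our contribution is to carry out this approach for the coupled electric and magnetic problem of \cite{ALZ}, where it reduces to one scalar estimate (Lemma \ref{lem:V}). No result of these papers is used. We quote only the two textbook facts (F1) and (F2) below.

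Section \ref{sec:setup} states the problem. Section \ref{sec:vol} introduces the volume potentials, finds their static limit and bounds its resolvent. The expansion is Theorem \ref{thm:main} in Section \ref{sec:far}. Section \ref{sec:end} shows that the remainder has to depend on the materials.

\section{Problem setting and preliminaries}\label{sec:setup}

For a vector $a=(a',a_3)$ we write $a^*=(a',-a_3)$, and we identify $a'$ with $(a',0)$. Let $\Lambda$ be a lattice in the plane $\Gamma=\{x_3=0\}$, with unit cell $\Sigma$ of area $\tau$ and reciprocal lattice $\Lambda^*$. Let $B\subset\Sigma\times(0,h)$ be an open set with Lipschitz boundary and outer normal $\nu$. It need not be connected. We assume that $\overline B$ meets neither $\Gamma$ nor its own translates by $\Lambda\setminus\{0\}$. The particles occupy $\mathcal D=\delta(B+\Lambda)$. The permittivity $\varepsilon$ and the permeability $\mu$ equal complex constants $\varepsilon_c$ and $\mu_c$ in $\mathcal D$, and equal $1$ elsewhere.

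Let $k>0$, let $\bd$ be a real unit vector with $d_3<0$, and let $\bp\cdot\bd=0$. The field in the absence of particles is
\[
E^i=\bp\,e^{ik\bd\cdot x}-\bp^*e^{ik\bd^*\cdot x},\qquad
H^i=\bd\times\bp\,e^{ik\bd\cdot x}-\bd^*\times\bp^*e^{ik\bd^*\cdot x}.
\]
We seek fields $E,H$, square integrable on bounded subsets of $\R^3_+=\{x_3>0\}$, such that
\begin{equation}\label{eq:model}
\curl E=ik\mu H,\quad \curl H=-ik\varepsilon E\quad\text{in }\R^3_+,\qquad \be_3\times E=0\quad\text{on }\Gamma,
\end{equation}
and such that $E^r=E-E^i$ and $H^r=H-H^i$ are outgoing, as defined next. The equations hold in the sense of distributions, so they include the transmission conditions on $\partial\mathcal D$.

We work in the variable $y=x/\delta$ and keep the same letters for the fields. This replaces $k$ by $\kappa=\delta k$ and $\mathcal D$ by $B+\Lambda$. We always assume that $6\kappa\le|\xi|$ for all $\xi\in\Lambda^*\setminus\{0\}$. Put
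\[
\phi(y)=e^{i\kappa d'\cdot y'},\qquad \gamma_0=i\kappa d_3,\qquad
\gamma_\xi=\big(|\xi+\kappa d'|^2-\kappa^2\big)^{1/2}\quad(\xi\ne0).
\]
For $\xi\neq0$ the number $\gamma_\xi$ is positive, since
\begin{equation}\label{eq:gamma}
\big|\gamma_\xi^2-|\xi|^2\big|=|2\kappa\,\xi\cdot d'-\kappa^2d_3^2|\le3\kappa|\xi|\le\tfrac12|\xi|^2 .
\end{equation}
A function $u$ is \emph{quasi-periodic} if $\overline\phi u$ is $\Lambda$-periodic. It is \emph{outgoing} if, in addition, each coefficient
\[
u_\xi(t)=\frac1\tau\int_\Sigma u(y',t)\,e^{-i(\xi+\kappa d')\cdot y'}dy',\qquad\xi\in\Lambda^*,
\]
is a multiple of $e^{-\gamma_\xi t}$ for large $t$. This is the Rayleigh--Bloch radiation condition.

The expansion is stated in terms of the periodic Green's function
\[
G(y)=\frac{|y_3|}{2\tau}-\frac1{2\tau}\sum_{\xi\in\Lambda^*\setminus\{0\}}\frac{e^{i\xi\cdot y'-|\xi||y_3|}}{|\xi|}
\]
and the kernels $G_{e/m}(y,w)=G(y-w)\mp G(y-w^*)$, where the upper sign goes with $e$. These kernels are real and symmetric. By Poisson's summation formula, $\Delta G$ is the sum of the unit point masses on $\Lambda$. Hence $G_{e/m}$ differs from $-1/(4\pi|y-w|)$ by a function that is smooth near $\overline B\times\overline B$. The single layer potentials and Neumann--Poincar\'e operators are
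\begin{align*}
\mathcal S_{e/m}[\varphi](y)&=\int_{\partial B}G_{e/m}(y,w)\varphi(w)\,d\sigma(w),&&y\in B,\\
\K^{0,*}_{e/m}[\varphi](y)&=\mathrm{p.v.}\int_{\partial B}\frac{\partial G_{e/m}}{\partial\nu_y}(y,w)\varphi(w)\,d\sigma(w),&&y\in\partial B.
\end{align*}

Let $X=\{f\in L^2(B)^3:\dv f=0\text{ in }B\}$, a closed subspace of $L^2(B)^3$. We write $\langle\cdot,\cdot\rangle$ for the bilinear pairing of $H^{-1/2}(\partial B)$ with $H^{1/2}(\partial B)$. The following facts are standard; see \cite[Chapter 3]{Monk} and \cite[Chapters 6 and 7]{McLean}. The second is proved there for the free-space kernel, and it is unaffected by our smooth correction.
\begin{itemize}
\item[(F1)] The normal trace $f\mapsto\nu\cdot f$ is bounded from $X$ to $H^{-1/2}(\partial B)$, and $\int_Bf\cdot\nabla u=\langle\nu\cdot f,u\rangle$ for all $u\in H^1(B)$.
\item[(F2)] $\mathcal S_{e/m}$ maps $H^{-1/2}(\partial B)$ boundedly to harmonic functions in $H^1(B)$. The form $\langle\psi,\mathcal S_{e/m}[\varphi]\rangle$ is symmetric, and the normal derivative taken from inside $B$ is $\nu\cdot\nabla\mathcal S_{e/m}[\varphi]=(-\frac12+\K^{0,*}_{e/m})[\varphi]$.
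\end{itemize}

With spectra taken in $H^{-1/2}(\partial B)$, we set, as in \cite{ALZ},
\begin{gather*}
\lambda_\varepsilon=\frac{1+\varepsilon_c}{2(1-\varepsilon_c)},\qquad
\lambda_\mu=\frac{1+\mu_c}{2(1-\mu_c)},\\
d_\sigma^*=\min\big\{\dist(\lambda_\varepsilon,-\sigma(\K_e^{0,*})),\ \dist(\lambda_\mu,-\sigma(\K_m^{0,*}))\big\}.
\end{gather*}
If $\varepsilon_c$ or $\mu_c$ equals $1$, the corresponding $\lambda$ and distance are infinite, and resolvents at that $\lambda$ are read as zero.

The constants $c,c_0>0$, and those implied by $\lesssim$ and $O(\cdot)$, depend only on $\Lambda,B,h,\bd,\bp$ unless we say otherwise. In particular they do not depend on $\delta,k,\varepsilon_c,\mu_c$. Unmarked norms are $L^2$ norms or the associated operator norms.

\section{Volume potential techniques}\label{sec:vol}

\subsection{The quasi-periodic potential and its basic properties}

Let $Q=\Sigma\times(-h,h)$. Given $u\in L^2(Q)$, extended by zero in $y_3$ and quasi-periodically in $y'$, define
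\begin{equation}\label{eq:V}
V_\kappa u(y)=\sum_{\xi\in\Lambda^*}e^{i(\xi+\kappa d')\cdot y'}(g_\xi*u_\xi)(y_3),\qquad
g_\xi(t)=-\frac{e^{-\gamma_\xi|t|}}{2\gamma_\xi}.
\end{equation}
The function $g_\xi$ is a fundamental solution of $\partial_t^2-\gamma_\xi^2$. For $\xi\ne0$ its Fourier transform is $-(s^2+\gamma_\xi^2)^{-1}$. So $V_\kappa u\in H^2_{loc}(\R^3)$, by \eqref{eq:gamma} and Plancherel's theorem. It is outgoing, and $(\Delta+\kappa^2)V_\kappa u=u$.

We also put $V_0u=\int_QG(\cdot-w)u(w)\,dw$. This operator convolves the ordinary Fourier coefficients of $u$ in $y'$ with $-e^{-|\xi||t|}/(2|\xi|)$ for $\xi\ne0$, and with $|t|/2$ for $\xi=0$. By the same argument, it is bounded from $L^2(Q)$ to $H^2(Q)$.

\begin{lemma}\label{lem:V}
Let $u\in L^2(Q)$. In the norm of $H^2(Q)$,
\begin{equation}\label{eq:near}
V_\kappa u=\frac{i}{2\tau\kappa d_3}\,\phi\int_Q\overline\phi u+V_0u+O(\kappa\|u\|).
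\end{equation}
For $y_3\ge h+1$, pointwise and together with derivatives up to order two,
\begin{equation}\label{eq:far}
V_\kappa u(y)=\frac{i}{2\tau\kappa d_3}\,e^{i\kappa\bd^*\cdot y}\int_Qe^{-i\kappa\bd^*\cdot w}u(w)\,dw+O(e^{-cy_3}\|u\|).
\end{equation}
\end{lemma}

\begin{proof}
The operator $u\mapsto\overline\phi\,V_\kappa(\phi u)$ convolves the ordinary Fourier coefficients of $u$ with $g_\xi$. We compare it with $V_0$ mode by mode. For $\xi\ne0$, \eqref{eq:gamma} gives
\[
\Big|\frac1{s^2+\gamma_\xi^2}-\frac1{s^2+|\xi|^2}\Big|
\le\frac{6\kappa|\xi|}{(s^2+|\xi|^2)^2}\lesssim\frac{\kappa}{1+s^2+|\xi|^2}.
\]
By Plancherel's theorem, these modes together contribute $O(\kappa\|u\|)$ to the difference in $H^2(Q)$. For $\xi=0$, write
\[
g_0(t)=\frac{i}{2\kappa d_3}+\frac{|t|}2+r(t).
\]
Then $r(0)=r'(0)=0$ and $r''=\gamma_0^2g_0$, so $|r''|\le\kappa/2$. Thus $r=O(\kappa)$ in $C^2[-2h,2h]$, and
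\[
\overline\phi\,V_\kappa(\phi u)=\frac{i}{2\tau\kappa d_3}\int_Qu+V_0u+O(\kappa\|u\|)\quad\text{in }H^2(Q).
\]
Replace $u$ by $\overline\phi u$ and multiply by $\phi$. Since $\phi=1+O(\kappa)$ in $C^2(\overline Q)$, we have $\phi V_0(\overline\phi u)=V_0u+O(\kappa\|u\|)$ in $H^2(Q)$. This proves \eqref{eq:near}.

For $y_3>h$, the term of index $\xi$ in \eqref{eq:V} is
\[
-\frac1{2\tau\gamma_\xi}\int_Qe^{i(\xi+\kappa d')\cdot(y'-w')-\gamma_\xi(y_3-w_3)}u(w)\,dw .
\]
For $\xi=0$ this is the main term of \eqref{eq:far}. For $\xi\ne0$, its derivatives up to order two are $O(|\xi|e^{-|\xi|(y_3-h)/2}\|u\|)$, by \eqref{eq:gamma}. Summing over $\xi\ne0$ gives \eqref{eq:far}.
\end{proof}

\subsection{The Maxwell volume operator and its asymptotics}

Say that a vector field $v$ has \emph{type $e$} if $v(y^*)=-v(y)^*$, and \emph{type $m$} if $v(y^*)=v(y)^*$. The curl exchanges the two types. The operators $\nabla\dv$ and $V_\kappa$, the latter acting on each component, preserve them.

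For $F=(f_e,f_m)\in X^2$, let $\tilde f_{e/m}$ be the field of type $e/m$ on $Q$ that equals $f_{e/m}$ in $B$ and vanishes outside $B\cup B^*$. Define
\begin{equation}\label{eq:T}
T_\kappa F=
\begin{pmatrix}\kappa^2+\nabla\dv& i\kappa\curl{}\\ -i\kappa\curl{}&\kappa^2+\nabla\dv\end{pmatrix}
\begin{pmatrix}V_\kappa\tilde f_e\\ V_\kappa\tilde f_m\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:source}
The pair $(E,H)=T_\kappa F$ is the only outgoing solution of
\begin{equation}\label{eq:source}
\curl E-i\kappa H=-i\kappa\tilde f_m,\qquad \curl H+i\kappa E=i\kappa\tilde f_e\qquad\text{in }\R^3_+
\end{equation}
with $\be_3\times E=0$ on $\Gamma$, the sources being extended quasi-periodically. Its restriction to $B$ lies in $X^2$.
\end{lemma}

\begin{proof}
We have $\curl\curl V_\kappa f=(\kappa^2+\nabla\dv)V_\kappa f-f$. Substitution shows that the outgoing pair $T_\kappa F$ satisfies \eqref{eq:source} in all of $\R^3$. The field $E$ has type $e$ and is smooth near $\Gamma$, where the sources vanish. Hence $\be_3\times E=0$ on $\Gamma$. Taking the divergence of \eqref{eq:source} gives $\dv E=\dv H=0$ in $B$.

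For uniqueness, let $(E,H)$ be an outgoing solution with $F=0$. Extend $E$ and $H$ to $\R^3$ with types $e$ and $m$. Their tangential traces on the two sides of $\Gamma$ agree, so the homogeneous equations hold in $\R^3$. Each component $u$ therefore solves $(\Delta+\kappa^2)u=0$, and $u_\xi(t)=ae^{\gamma_\xi t}+be^{-\gamma_\xi t}$ with $\gamma_\xi\neq0$. The outgoing condition gives $a=0$. Since $u_\xi$ is even or odd, also $b=0$.
\end{proof}

We may thus regard $T_\kappa$ as an operator on $X^2$. By (F1) and (F2), the formula
\[
N_{e/m}f=-\nabla\mathcal S_{e/m}[\nu\cdot f]
\]
defines bounded operators on $X$. Put $T_0=\diag(N_e,N_m)$.

\begin{proposition}\label{prop:T}
On $X^2$ we have $\|T_\kappa-T_0\|\lesssim\kappa$.
\end{proposition}

\begin{proof}
Insert \eqref{eq:near} into \eqref{eq:T}. The first term of \eqref{eq:near} is $\phi$ times a constant vector of size $O(\|F\|/\kappa)$. The matrix in \eqref{eq:T} is homogeneous of degree two in $(\kappa,\nabla)$, and $\nabla\phi=i\kappa d'\phi$. So this term contributes $O(\kappa\|F\|)$. The other two terms give
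\[
T_\kappa F=\big(\nabla\dv V_0\tilde f_e,\ \nabla\dv V_0\tilde f_m\big)+O(\kappa\|F\|)\quad\text{in }L^2(B)^6 .
\]
Now extend $\tilde f_{e/m}$ by zero outside $Q$. By (F1), its divergence is the surface density $-\nu\cdot f_{e/m}$ on $\partial B$ together with its mirror image, which has the opposite sign for $e$ and the same sign for $m$. Convolving with $G$ gives $\dv V_0\tilde f_{e/m}=-\mathcal S_{e/m}[\nu\cdot f_{e/m}]$ in $B$. The main term above is therefore $T_0F$.
\end{proof}

\subsection{Spectral analysis of the static operators}

In this subsection we drop the subscript $e/m$.

\begin{proposition}\label{prop:N}
Let $\lambda\in\C\setminus(-\sigma(\K^{0,*}))$ and $z=\lambda+\frac12$. Then $z-N$ is invertible on $X$, and
\begin{equation}\label{eq:res}
\|(z-N)^{-1}\|\le\frac1{\dist(\lambda,-\sigma(\K^{0,*}))}.
\end{equation}
For every constant vector $a\in\C^3$,
\begin{equation}\label{eq:moment}
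\int_B(z-N)^{-1}a\,dy=\int_{\partial B}y\,(\lambda+\K^{0,*})^{-1}[\nu\cdot a]\,d\sigma .
\end{equation}
\end{proposition}

\begin{proof}
Write $N=An$, where $A=-\nabla\mathcal S$ and $nf=\nu\cdot f$. By (F2), $nA=\frac12-\K^{0,*}$. So $z-nA=\lambda+\K^{0,*}$ is invertible. By (F1), $\langle nf,1\rangle=0$ for all $f\in X$. Hence $nA$ is not onto, and $z\ne0$. Multiplying out on either side verifies the familiar identity (Jacobson's lemma)
\[
(z-An)^{-1}=z^{-1}\big(I+A(z-nA)^{-1}n\big).
\]
As $\lambda$ was arbitrary, $\sigma(N)\subset\frac12-\sigma(\K^{0,*})$. For $f,g\in X$, (F1) gives
\[
\int_BNf\cdot\overline g=-\langle\overline{ng},\mathcal S[nf]\rangle .
\]
This form is Hermitian because $\mathcal S$ is real and symmetric. Thus $N$ is self-adjoint, so $\|(z-N)^{-1}\|=1/\dist(z,\sigma(N))$, and \eqref{eq:res} follows.

Finally, let $(z-N)f=a$. Applying $n$ gives $(\lambda+\K^{0,*})[nf]=\nu\cdot a$. By (F1) with $u=y_j$, we have $\int_Bf_j=\langle nf,y_j\rangle$. This is \eqref{eq:moment}.
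\end{proof}

\section{Expansion of the scattered wave}\label{sec:far}

\subsection{Integral formulation and its solution}

Assume that $\varepsilon_c\mu_c\ne0$. Write $U=(E,H)$, $U^i=(E^i,H^i)$ and $\chi=\diag(1-\varepsilon_c,1-\mu_c)$.

Suppose that $U$ solves the scattering problem. In $B$, both $E$ and $H$ are multiples of curls, so $F=\chi U|_B$ lies in $X^2$. Up to sign, $F$ is the pair of electric and magnetic polarizations. The difference $U-U^i$ solves the problem of Lemma \ref{lem:source}. Hence $U=U^i+T_\kappa F$, and
\begin{equation}\label{eq:LS}
F=\chi(U^i+T_\kappa F)\quad\text{in }X^2 .
\end{equation}
Conversely, if $F$ solves \eqref{eq:LS}, the same lemma shows that $U^i+T_\kappa F$ solves the scattering problem.

Now let $d_\sigma^*>0$. Note that $\lambda_\varepsilon+\frac12=(1-\varepsilon_c)^{-1}$ and $\lambda_\mu+\frac12=(1-\mu_c)^{-1}$. By Proposition \ref{prop:N}, $I-\chi T_0$ is invertible, and
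\[
R:=(I-\chi T_0)^{-1}\chi=\diag\big((\lambda_\varepsilon+\tfrac12-N_e)^{-1},\ (\lambda_\mu+\tfrac12-N_m)^{-1}\big)
\]
satisfies $\|R\|\le1/d_\sigma^*$.

\begin{proposition}\label{prop:F}
There is $c_0>0$ such that, if $\kappa\le c_0\min\{1,d_\sigma^*\}$, equation \eqref{eq:LS} has exactly one solution, and
\[
\|F\|\lesssim\frac1{d_\sigma^*},\qquad
\|F-R[U^i(0)]\|\lesssim\eta:=\frac{\kappa}{d_\sigma^*}\Big(1+\frac1{d_\sigma^*}\Big).
\]
\end{proposition}

\begin{proof}
Equation \eqref{eq:LS} is equivalent to
\[
F=RU^i+R(T_\kappa-T_0)F .
\]
By Proposition \ref{prop:T}, $\|R(T_\kappa-T_0)\|\lesssim\kappa/d_\sigma^*$. For small $c_0$ this norm is at most $\frac12$. So there is a unique solution, and $\|F\|\le2\|RU^i\|\lesssim1/d_\sigma^*$. The second bound follows from the same equation, since $U^i=U^i(0)+O(\kappa)$ in $B$.
\end{proof}

\subsection{The field away from the layer}

The electric and magnetic dipoles of \cite{ALZ} are
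\begin{align*}
\bJ_e&=\frac{i}{\tau kd_3}\int_{\partial B}y\,(\lambda_\varepsilon+\K_e^{0,*})^{-1}[\nu\cdot E^i(0)]\,d\sigma,\\
\bJ_m&=-\frac{1}{\tau d_3}\int_{\partial B}y\,(\lambda_\mu+\K_m^{0,*})^{-1}[\nu\cdot H^i(0)]\,d\sigma .
\end{align*}
Let $\mathbb G_r^{\mathbf k}(x)=(I-\bd^*\otimes\bd^*)\,e^{ik\bd^*\cdot x}$. We state the main result in the physical variable $x$.

\begin{theorem}\label{thm:main}
Suppose that $\varepsilon_c\mu_c\ne0$ and $\delta k\le c_0\min\{1,d_\sigma^*\}$. Then the scattering problem \eqref{eq:model} has exactly one solution. For $x_3\ge(h+1)\delta$,
\begin{equation}\label{eq:main}
E^r(x)=\delta k\,\mathbb G_r^{\mathbf k}(x)\big(i\,\bd^*\times\bJ_m'+k(\bJ_e)_3\be_3\big)+\rho(x),
\end{equation}
where
\begin{equation}\label{eq:rho}
|\rho(x)|\lesssim\frac{(\delta k)^2}{d_\sigma^*}\Big(1+\frac1{d_\sigma^*}\Big)+\frac{e^{-cx_3/\delta}}{d_\sigma^*}.
\end{equation}
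In particular, for fixed $k,\varepsilon_c,\mu_c$ and $L>0$, the remainder is $O(\delta^2)$ as $\delta\to0$, uniformly in $x_3\ge L$, with a constant depending also on these data.
\end{theorem}

\begin{proof}
Existence and uniqueness follow from Proposition \ref{prop:F}, and $E^r$ is the first row of \eqref{eq:T}. Insert \eqref{eq:far} there. On the plane wave, $\nabla$ acts as $i\kappa\bd^*$, so
\begin{equation}\label{eq:Er}
E^r=\frac{i\kappa}{2\tau d_3}\,e^{i\kappa\bd^*\cdot y}\big((I-\bd^*\otimes\bd^*)b_e-\bd^*\times b_m\big)+O(e^{-cy_3}\|F\|),
\end{equation}
where
\[
b_{e/m}=\int_Qe^{-i\kappa\bd^*\cdot w}\tilde f_{e/m}(w)\,dw
=\int_Bf_{e/m}\mp\Big(\int_Bf_{e/m}\Big)^*+O(\kappa\|F\|).
\]
Proposition \ref{prop:F} and \eqref{eq:moment} give $\kappa\|F\|\lesssim\eta$ and
\[
\int_Bf_e=-i\tau kd_3\,\bJ_e+O(\eta),\qquad\int_Bf_m=-\tau d_3\,\bJ_m+O(\eta).
\]
Hence
\[
b_e=-2i\tau kd_3(\bJ_e)_3\be_3+O(\eta),\qquad b_m=-2\tau d_3\,\bJ_m'+O(\eta).
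\]
Substitute these into \eqref{eq:Er}, and note that $I-\bd^*\otimes\bd^*$ fixes $\bd^*\times\bJ_m'$. We obtain \eqref{eq:main} with $|\rho|\lesssim\kappa\eta+e^{-cy_3}/d_\sigma^*$, which is \eqref{eq:rho}.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 4.7]{ALZ}. There $\partial B$ is $C^2$, $\delta\to0$, and $\delta/(d_\sigma d_\sigma^*)$ is assumed small, where
\[
d_\sigma=\min\big\{\dist(\lambda_\mu,\sigma(\K_e^{0,*})),\ \dist(\lambda_\varepsilon,\sigma(\K_m^{0,*}))\big\}.
\]
(The definition in \cite{ALZ} uses the transposed operators, which have the same spectra.) We check that these assumptions imply ours.

The proof of Proposition \ref{prop:N} shows that $\frac12\in\sigma(\K^{0,*}_{e/m})$. Since $\varepsilon_c=0$ means $\lambda_\varepsilon=\frac12$, and likewise for $\mu_c$, the condition $d_\sigma>0$ forces $\varepsilon_c\mu_c\ne0$. Next, let $r_0$ be the larger of the two spectral radii. Then $d_\sigma\le\min\{|\lambda_\varepsilon|,|\lambda_\mu|\}+r_0\le d_\sigma^*+2r_0$. Considering the cases $d_\sigma^*\ge1$ and $d_\sigma^*<1$ separately, we get
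\[
\frac{\delta}{\min\{1,d_\sigma^*\}}\le\delta+(1+2r_0)\frac{\delta}{d_\sigma d_\sigma^*},
\]
and the right-hand side is small.
\end{remark}

\section{Concluding remarks}\label{sec:end}

The proof makes no use of the signs of $\operatorname{Im}\varepsilon_c$ and $\operatorname{Im}\mu_c$, of the compactness of $\K^{0,*}_{e/m}$, or of the topology of $B$. It therefore covers hollow particles and cells with several particles, which are mentioned in \cite[Remark 4.8]{ALZ}, as well as particles with corners. The impedance boundary condition of \cite[Section 4.3]{ALZ} is computed from the explicit term in \eqref{eq:main}, and that computation is unchanged.

The statement in \cite{ALZ} does not specify how the constant in $O(\delta^2)$ depends on the materials. Some dependence, as in \eqref{eq:rho}, is unavoidable. To see this, let $\partial B$ be $C^2$ and $\mu_c=1$. Let $\varepsilon_c\ne0,1$ be real with $d_\sigma^*>0$, and let $\bp$ be a real unit vector with $p_3\ne0$, so that $d'\ne0$. Since $E^i(0)=2p_3\be_3$, formula \eqref{eq:moment} shows that the explicit term in \eqref{eq:main} has amplitude
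\[
a=\frac{2i\kappa p_3}{\tau d_3}\,M(z)\,(I-\bd^*\otimes\bd^*)\be_3,\qquad
M(z)=\int_B\be_3\cdot(z-N_e)^{-1}\be_3 ,
\]
where $z=\lambda_\varepsilon+\frac12$. The number $M(z)$ is real, so $a$ is purely imaginary.

Let $\bp^r$ be the exact amplitude of the propagating mode of $E^r$. For real coefficients, \eqref{eq:model} gives $\dv\operatorname{Re}(E\times\overline H)=0$. By periodicity and the condition on $\Gamma$, the flux of $\operatorname{Re}(E\times\overline H)$ through $\Sigma\times\{t\}$ vanishes for $t>h$. The mean of this flux over $t\to\infty$ is $\tau d_3(1-|\bp^r-\bp^*|^2)$. Hence $|\bp^r-\bp^*|=1$, and
\[
|\bp^r-a|\ge|a-\bp^*|-1=\sqrt{1+|a|^2}-1 .
\]
It follows that, for every $L>0$,
\[
\liminf_{\delta\to0}\ \frac1{(\delta k)^2}\sup_{x_3\ge L}|\rho(x)|\ \ge\ \frac{2p_3^2|d'|^2}{\tau^2d_3^2}\,M(z)^2 .
\]
For a $C^2$ boundary $\K_e^{0,*}$ is compact, so $\sigma(N_e)$ is countable and can accumulate only at $\frac12$. The spectral theorem gives $M(z)=\sum_jc_j/(z-t_j)$ with $t_j\in\sigma(N_e)$, $c_j>0$ and $\sum_jc_j=|B|$. Either $M(z)=|B|/(z-\frac12)$, or some $t_j$ differs from $\frac12$, and then $d_\sigma^*|M(z)|\to c_j$ as $z\to t_j$. In both cases $M$ is unbounded, so the constant cannot be independent of $\varepsilon_c$. Near any such $t_j\ne\frac12$, the factor $(d_\sigma^*)^{-2}$ in \eqref{eq:rho} is sharp.

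\end{document}
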